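\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\sm}{\setminus}

\title[Normal Hierarchical Models]{Normal Hierarchical Models with a Complete or Chordal $1$-Skeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}

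\begin{document}

\begin{abstract}
We classify the normal hierarchical models that contain every two-way interaction, for arbitrary numbers of states. A binary model of this kind is normal exactly when it is unimodular. The non-binary exceptions are cones over some known three-way models and over one new infinite family. We extend the binary result to every complex with a chordal $1$-skeleton, where normality is equivalent to unimodularity of a linear system on a junction tree.
\end{abstract}

\maketitle

\section{Introduction}

A hierarchical model is specified by a simplicial complex $\calc$, whose vertices are discrete random variables, and a vector $\bfd$ listing their numbers of states. Its design matrix $\mathcal{A}_{\calc,\bfd}$ sends a contingency table to its marginals on the faces of $\calc$. The model is \emph{binary} if every variable has two states. This paper compares two integrality properties of the design matrix.

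\begin{defn}
An integer matrix $A$ is \emph{normal} if $\nn A=\zz A\cap\rr_{\ge0}A$. It is \emph{unimodular} if each of its \emph{circuits}, the nonzero kernel vectors of minimal support, is a multiple of a vector with entries $0,\pm1$.
\end{defn}

Unimodularity is the stronger property, and it is well understood. Bernstein and Sullivant \cite{BS1} proved that a binary model is unimodular if and only if its complex is \emph{nuclear}, and they found the excluded minors. Bernstein and O'Neill \cite{BO} completed the classification for arbitrary $\bfd$.

The problem that motivated \cite{BS1}, and is described there as a major open problem, is to classify the normal models. The answer is known for binary graph models \cite{Su} and for the boundary of a simplex \cite{OH,BHIKS}. In the binary case it is also known for complexes with a facet that omits only one vertex, and, by computer, for complexes on at most six vertices \cite{BS2}. Some non-binary $4$-cycles are treated in \cite{RS}.

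We solve the problem for all models that contain every two-way interaction, that is, whose $1$-skeleton is a complete graph. In the binary case we show that such a model is normal if and only if it is unimodular (Theorem \ref{complete}). So for these complexes normality can be added to the equivalent conditions in the main theorem of \cite{BS1}. For general $\bfd$ we list all normal models with a complete $1$-skeleton that are not unimodular (Theorem \ref{nonbinary}). The list includes a new infinite family.

Our main theorem, Theorem \ref{main}, treats all binary models with a chordal $1$-skeleton. This class includes the complexes with a facet omitting one vertex. It has many normal members that are neither unimodular nor glued from smaller complexes along faces. We prove that such a model is normal if and only if the linear equations on the marginals of its maximal cliques form a unimodular system. For a single clique this is Theorem \ref{complete}. We do not classify normal models with an arbitrary $1$-skeleton, and Example \ref{limit} shows that the obvious extension of our criterion is false.

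The proofs use the classification of \cite{BS1} and require no new computer calculations. The idea of detecting non-normality on a face of a Lawrence lifting is taken from Ohsugi and Hibi \cite{OH}. We extend it from Lawrence liftings to arbitrary links. The idea of proving normality by first choosing integral values for some missing marginals appears in \cite{Su,RS}.

Section \ref{sec:prelim} fixes notation and recalls the results we need. Section \ref{sec:obs} develops the obstruction to normality, and Section \ref{sec:complete} applies it to binary models with a complete $1$-skeleton. Section \ref{sec:cliques} determines how a vertex can attach to certain cliques of a normal complex. This is the combinatorial input for the main theorem, which is proved in Section \ref{sec:main}. Section \ref{sec:non}, which is independent of Sections \ref{sec:cliques} and \ref{sec:main}, handles non-binary models.

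\section{Preliminaries on Tables and Nuclear Complexes}\label{sec:prelim}

Let $\calc$ be a simplicial complex on the ground set $V$, and let $d_v\ge2$ for $v\in V$. For $U\subseteq V$ put $X_U=\prod_{v\in U}\{0,\dots,d_v-1\}$. The elements of $X_V$ are \emph{cells}, and a \emph{table} is a vector $u\in\rr^{X_V}$. Its \emph{marginal} $u_U\in\rr^{X_U}$ is obtained by summing over the coordinates outside $U$. The \emph{$\calc$-marginals} of $u$ are the $u_F$ with $F\in\calc$, and $\ker\calc$ is the space of tables whose $\calc$-marginals vanish. We call $(\calc,\bfd)$ normal or unimodular when $\mathcal{A}_{\calc,\bfd}$ is. If $\bfd$ is not mentioned, the model is binary.

We write $abc$ for $\{a,b,c\}$, and in formulas a vertex also stands for its state. Addition modulo $2$ is denoted by $\oplus$. For a binary vector $x$, we let $|x|$ be its number of ones and put $\chi(x)=(-1)^{|x|}$.

A \emph{$\calc$-function} is a sum of functions on $X_V$, each depending only on the coordinates in one face. The indicator functions of the events $x_F=i$, where $F\subseteq V$ and $i\in X_F$ has no zero entry, form a basis of $\zz^{X_V}$. Those with $F\in\calc$ span the $\calc$-functions. It follows that a table with integral $\calc$-marginals shares them with some integral table. Hence $(\calc,\bfd)$ is normal if and only if every nonnegative table with integral $\calc$-marginals shares them with a nonnegative integral table.

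We write $\calc[U]$ for the subcomplex induced on $U$, and $\partial M$ for the complex of proper subsets of $M$. A \emph{minor} of $\calc$ is a complex $\link_R(\calc)[U]$, where $R\in\calc$ and $U\subseteq V\sm R$. A vertex is a \emph{ghost} if it is not a face, a \emph{cone vertex} if it lies in no minimal nonface, and a \emph{Lawrence vertex} if it lies in every minimal nonface. Thus $z$ is a Lawrence vertex when $V\sm z\in\calc$. To \emph{add} a Lawrence vertex is to adjoin a new vertex to every minimal nonface.

If $Y$ is a set of cone vertices, then $\ker\calc$ is a direct sum of copies of $\ker\calc[V\sm Y]$, one for each \emph{slice} $x_Y=y$. Vertices that lie in exactly the same facets can be merged into one vertex by multiplying their numbers of states.

\begin{prop}[{\cite{Su}, \cite[\S4]{BS2}, \cite[\S7]{BS1}}]
Normality and unimodularity are both preserved by taking minors, by decreasing $\bfd$, and by adding cone or ghost vertices. Unimodularity is preserved by adding a Lawrence vertex with two states. Normality of a binary model is preserved by contracting an edge.
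\end{prop}

We use this proposition without further comment. A complex is \emph{nuclear} if it arises by adding cone, ghost and Lawrence vertices to a simplex, to a disjoint union of two simplices, or to a join $\partial M*\partial N$ with $\#M,\#N\ge2$.

\begin{thm}[{\cite[Theorem 6.3]{BS1}}]\label{bs}
A complex is unimodular if and only if it is nuclear, if and only if it has none of the following minors:
\begin{enumerate}
\item $\partial M\sqcup w$, where $w$ is an isolated vertex and $\#M\ge2$;
\item the path $P_4$ on four vertices;
\item the boundary $O_6$ of the octahedron, or $O_6^*$ with facets $1234,1256,3456$;
\item $J_1$ with facets $12,15,234,345$, or $J_1^*$ with facets $134,235,245$;
\item $J_2$ with facets $12,235,34,145$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{OH,BHIKS}]\label{triangle}
Let $d_1\le d_2\le d_3$. The \emph{triangle model}, with facets $12,13,23$, is unimodular if and only if $d_1=2$. If $d_1\ge3$, it is normal if and only if $\bfd$ is $(3,3,d_3)$, $(3,4,4)$, $(3,4,5)$ or $(3,5,5)$.
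\end{thm}

\begin{prop}[{\cite[Proposition 7.9]{BS1}}]\label{nonuni}
The $4$-cycle with $\bfd=(2,2,2,3)$ is not unimodular. Neither is the complex with minimal nonfaces $14$ and $123$ when $\bfd=(4,2,2,2)$.
\end{prop}

We call $\calc$ \emph{complete} if every subset of $V$ with at most two elements is a face. We record two consequences of the definition of a nuclear complex.

\begin{prop}\label{facet}
In a nuclear complex, the non-ghost vertices outside any facet form a face.
\end{prop}

\begin{proof}
This holds in the three starting complexes and is preserved by adding cone and ghost vertices. After a Lawrence vertex $z$ is added, a facet either equals $V\sm z$, or contains $z$ and has its complement inside the face $V\sm z$.
\end{proof}

\begin{prop}\label{types}
A complete nuclear complex other than a simplex has one of the following types.
\begin{enumerate}
\item[(I)] It has at least two Lawrence vertices.
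\item[(II)] Its minimal nonfaces are the sets $zab$ with $a\in A$ and $b\in B$. Here $\{z\},A,B$ are disjoint and $\#A,\#B\ge2$. We call $A$ and $B$ the \emph{sides}.
\item[(III)] It has exactly two minimal nonfaces $Z\cup M$ and $Z\cup N$, each with at least three elements. Here $Z,M,N$ are disjoint and $\#Z\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
Adding a cone vertex commutes with the other two operations, so we may ignore cone vertices. Suppose there is at most one Lawrence vertex. If no operation is used, the complex is $\partial M*\partial N$, of type III. Otherwise the last operation adds a Lawrence vertex to a complex $\calc'$. By completeness $\calc'$ has no ghost, and by assumption it has no Lawrence vertex. So $\calc'$ is a starting complex, and we get type II or III.
\end{proof}

\section{Obstructions to Normality}\label{sec:obs}

In this section we show that normality of a complex forces a lattice condition on all of its links. We then give some small non-normal models.

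\begin{defn}
A set $\Omega\subseteq X_V$ is \emph{facial} for $\calc$ if every nonnegative table that shares its $\calc$-marginals with a nonnegative table supported on $\Omega$ is itself supported on $\Omega$. It is \emph{saturated} for $\calc$ if every table supported on $\Omega$ with integral $\calc$-marginals shares them with an integral table supported on $\Omega$. No signs are prescribed in the second definition.
\end{defn}

If $\Omega$ is facial and $f$ is a $\calc$-function that is nonnegative on $\Omega$, then $\Omega\cap\{f=0\}$ is facial. In particular, a set stays facial when we impose any condition on the coordinates in a single face.

If every subset of $\Omega$ is saturated, then the columns of $\mathcal{A}_{\calc,\bfd}$ indexed by $\Omega$ form a unimodular matrix. To see this, scale a circuit so that an entry of largest absolute value is $1$, and replace that entry by $0$. The resulting table has integral marginals, and no other table on its support has the same marginals. So it is integral.

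\begin{lemma}\label{link}
Let $(\calc,\bfd)$ be normal and let $\calb=\link_R(\calc)[U]$ be a minor. Then every $\Omega\subseteq X_U$ that is facial for $\calc[U]$ is saturated for $\calb$.
\end{lemma}

\begin{proof}
We may assume that $V=R\cup U$ and that the vertices of $R$ are binary. Let $u$ be supported on $\Omega$ with integral $\calb$-marginals, and choose an integer $c\ge\max|u|$. Define a nonnegative table by
\[
\tilde u(\xi,x)=c\,1_\Omega(x)+\chi(\xi)u(x),\qquad \xi\in X_R,\ x\in X_U.
\]
Its marginal on a face $F$ is integral: if $R\not\subseteq F$ the second term cancels, and otherwise $F\sm R\in\calb$. Let $v$ be a nonnegative integral table with the same $\calc$-marginals. Since $\Omega$ is facial, $v_U$ is supported on $\Omega$. Then $v(0,\cdot)-c\,1_\Omega$ is integral, is supported on $\Omega$, and has the same $\calb$-marginals as $u$.
\end{proof}

When $U$ is a face, every subset of $X_U$ is facial for $\calc[U]$. This gives the following form of \cite[Corollary 5]{OH}.

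\begin{cor}\label{face}
If $(\calc,\bfd)$ is normal and $R,U$ are disjoint faces, then $\link_R(\calc)[U]$, with the numbers of states given by $\bfd$, is unimodular.
\end{cor}

The binary complexes in the next proposition are within the range of the computations in \cite{BS2}. We give short direct arguments.

\begin{prop}\label{small}
The following models are not normal.
\begin{enumerate}
\item The graph $K_4$ and the complexes $J_2$, $O_6^*$ and $O_6$.
\item The complex with minimal nonfaces $zx_1x_2$ and $zy_1y_2$, where $z$ has three states and the other four vertices have two.
\item The complex with minimal nonfaces $z_1z_2w$ and $z_1z_2ab$, where $z_1,z_2,w$ have three states and $a,b$ have two.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $K_4$ see \cite{Su}. Contracting the edge $23$ of $J_2$ produces a vertex whose link consists of three isolated vertices of the face $145$, contrary to Corollary \ref{face}. The complex $O_6^*$ gives the triangle model with $\bfd=(4,4,4)$.

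Let the nonedges of $O_6$ be $a_1a_2$, $b_1b_2$, $c_1c_2$. The set $\Omega$ defined by $c_i=a_i\oplus b_i$ for $i=1,2$ is facial, and $\frac12 1_\Omega$ has integral marginals. Let $v$ be a table on $\Omega$ with the same marginals. Any two of $a_1,b_1,c_1$ determine the third. So, for fixed $(a_1,b_1)$, the four entries of $v$ sum to $1$ on each level set of $a_2$, of $b_2$ and of $a_2\oplus b_2$. Any two of them therefore sum to $1$, and all equal $\frac12$.

(2) The facets are $x_1x_2y_1y_2$ and the four sets $zx_iy_j$. Put $s_i=x_i\oplus y_i$. Let $u$ equal $\frac12$ on the cells with
\[
z=1,\ s_1=0,\qquad\text{or}\qquad z=2,\ s_2=0,\qquad\text{or}\qquad z=0,\ s_1\ne s_2,
\]
and $0$ elsewhere. Its marginals are integral. Let $v\ge0$ have the same marginals, and let $v_i$ be its restriction to $z=i$. Then $v$ vanishes where $s=11$. Since $\sum v_0\cdot(1-s_1-s_2)=0$, the table $v_0$ also vanishes where $s=00$. The table $v_1$ is supported on $x_1=y_1$, and as a table in $(x_1,x_2,y_2)$ it has all two-way marginals equal to $1$. So $v_1=\frac12+\alpha(-1)^{x_1+s_2}$ on $s_1=0$. Likewise $v_2=\frac12+\beta(-1)^{x_2+s_1}$ on $s_2=0$. Where $s=00$ we have $v_1+v_2=1$, which forces $\alpha=\beta=0$. Hence $v$ is not integral.

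(3) View a table as a family of $3\times3$ matrices $u_{w,x}$, where $x=(a,b)$, and put $s_x=\sum_w u_{w,x}$. The marginals are the row and column sums of each $u_{w,x}$, and the sums $s_x+s_{x'}$ where $x,x'$ differ in one coordinate. Call the three nonzero states $x_0,x_1,x_2$. Define a facial set $\Omega$ by requiring, for $i=0,1,2$, that
\begin{itemize}
\item $u_{i,00}$ vanishes in row $i$ and in column $i$;
\item $u_{0,x_i}$ vanishes in row $i$, $u_{1,x_i}$ vanishes in column $i$, and $u_{2,x_i}=0$.
\end{itemize}
Suppose all row and column sums are zero. Then $s_{00}$ ranges over the symmetric matrices with zero row and column sums, and $s_{x_i}$ ranges over the matrices with zero row and column sums whose $(i,i)$ entry is $0$. So there is such a table $u$ with
\[
s_{00}=\frac12\begin{pmatrix}2&-1&-1\\-1&2&-1\\-1&-1&2\end{pmatrix},\qquad
s_{x_0}=s_{x_1}=s_{x_2}=\frac12\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
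\]
Its marginals are integral. Any table on $\Omega$ with the same marginals has sums $s_x+\chi(x)e$ for a single matrix $e$. This matrix is symmetric, with zero diagonal and zero row sums, so $e=0$. Thus $\Omega$ is not saturated, and Lemma \ref{link} applies with $R=\emptyset$.
\end{proof}

\section{Complexes with a Complete $1$-Skeleton}\label{sec:complete}

This section is devoted to the following theorem. All models in it are binary.

\begin{thm}\label{complete}
A complete simplicial complex is normal if and only if it is unimodular, if and only if it is nuclear.
\end{thm}

Fix a complete normal complex $\calc$. We exclude the minors of Theorem \ref{bs} one at a time. In each proof, $\calb=\link_R(\calc)[U]$ is the supposed minor. Note that $\calc[U]$ contains $\calb$ and all edges.

\begin{prop}\label{threshold}
The complex $\calc$ has no minor $\partial M\sqcup w$ with $\#M\ge3$.
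\end{prop}

\begin{proof}
Let $k=\#M$ and $\theta=k/(k-1)$, so that $1<\theta<2$. For $x\in X_M$ put
\[
f(x,w)=(|x|-\theta)(1-w)+\max(\theta-|x|,0).
\]
The second term is orthogonal to $\chi(x)$, because $\theta-k(\theta-1)=0$. It is therefore a $\partial M$-function, and $f$ is a $\calc[U]$-function. Moreover $f\ge0$. Its zero set $\Omega$ has one cell over each $x$, with $w=1$ exactly when $|x|\ge2$.

The table $\chi(x)/(k-1)$ on $\Omega$ has zero $\partial M$-marginals, and its marginal on $w$ is $(-1,1)$. A table on $\Omega$ with zero $\partial M$-marginals is a multiple of $\chi(x)$, so no other table on $\Omega$ has these marginals. This contradicts Lemma \ref{link}.
\end{proof}

\begin{prop}\label{force}
Let $F$ be a face and $c\notin F$ a non-ghost vertex of a minor $\calb$ of $\calc$. If no edge of $\calb$ joins $c$ to $F$, then $F\cup c\in\calc$.
\end{prop}

\begin{proof}
Since $R\cup F$ is a face, $\link_c(\calc)[R\cup F]$ is nuclear by Corollary \ref{face}. It has no ghosts, and $R$ is one of its facets. By Proposition \ref{facet}, it contains $F$.
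\end{proof}

\begin{prop}\label{three}
No minor of $\calc$ consists of three isolated vertices.
\end{prop}

\begin{proof}
Let $U=abc$. By Corollary \ref{face}, $U\notin\calc$. Replace $R$ by a minimal subset for which $\link_R(\calc)[U]$ has at most one edge. By Proposition \ref{force}, this link still has no edge. By completeness, $R\ne\emptyset$.

Let $r\in R$. Then $\link_{R\sm r}(\calc)[U]$ has at least two edges. It does not have three, since $\link_{R\sm r}(\calc)[U\cup r]$ would then be the graph $K_4$. So it misses exactly one edge $e_r$, say $ab$. The link of $(R\sm r)\cup c$ induces three isolated vertices on $abr$, so $abr\notin\calc$ by Corollary \ref{face}.

It follows that $e_s=ab$, and hence $abs\notin\calc$, for every $s\in R$. Also $\#R\ge2$, because $ab\in\calc$. But now
\[
\link_a(\calc)[R\cup bc]=\partial(R\cup c)\sqcup b,
\]
contrary to Proposition \ref{threshold}.
\end{proof}

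\begin{prop}\label{path}
The complex $\calc$ has no minor $P_4$.
\end{prop}

\begin{proof}
Let $\calb$ have edges $ab,bc,cd$. Proposition \ref{force} gives $abd,acd\in\calc$. So the conditions $a\oplus d\le b$ and $a\oplus d\le c$ define a facial set for $\calc[U]$. The $\calc[U]$-function $b\cdot c-(a\oplus d)$ is nonnegative on that set. Hence $\Omega=\{a\oplus d=b\cdot c\}$ is facial.

The marginals of $\frac121_\Omega$ on the three edges of $\calb$ have all entries equal to $1$. A table $v$ with these marginals satisfies $\sum v\cdot(a+d+b\cdot c)=5$. Since $a+d+b\cdot c$ is even on $\Omega$, no integral table on $\Omega$ does so. This contradicts Lemma \ref{link}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Unimodular matrices are normal, so we must show that $\calc$ has none of the minors in Theorem \ref{bs}. By Propositions \ref{small}, \ref{threshold}, \ref{three} and \ref{path}, only $J_1$ and $J_1^*$ remain. By induction, every proper induced subcomplex of $\calc$ is nuclear. In particular $V=R\cup U$.

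{\bf Case 1.} Suppose $\calb=J_1$. The link of $R$ in $\calc[V\sm4]$ has minimal nonfaces $13$ and $25$. So any Lawrence vertex of $\calc[V\sm4]$ lies in $R$. If there is none, then $\calc[V\sm 4]$ has type III, and both of its minimal nonfaces meet $R$. In either case $1235\in\calc$. By symmetry $1245\in\calc$.

The set $\Omega=\{(x_3,x_4)\ne(0,0)\}$ is facial for $\calc[U]$. On $\Omega$, the indicator of any cell is a function of $(x_1,x_2,x_5)$ times an affine function of $(x_3,x_4)$. Such a product is a $\calc[U]$-function. Therefore every subset of $\Omega$ is facial for $\calc[U]$, and so is saturated for $J_1$. But the columns for $J_1$ indexed by $\Omega$ form the model of the $4$-cycle with $\bfd=(2,2,2,3)$. This contradicts Proposition \ref{nonuni}.

{\bf Case 2.} Suppose $\calb=J_1^*$, with facets renamed $wab,pqa,pqb$. The link of $R$ in $\calc[V\sm p]$ has minimal nonfaces $qw$ and $qab$. These have different sizes, so $\calc[V\sm p]$ is not of type II. Hence it has a Lawrence vertex in $R$ or is of type III. So one of the following holds:
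\begin{itemize}
\item $qwab\in\calc$;
\item the minimal nonfaces of $\calc[V\sm p]$ are $qab$ and $qw\cup R_q$, with $\emptyset\ne R_q\subseteq R$.
\end{itemize}
The same is true with $p$ and $q$ exchanged. In all cases $pwb,qwb\in\calc$. Also $pqw\in\calc$ by Proposition \ref{force}.

{\bf Case 2.1.} Suppose one of $qwab$ and $pwab$ is a face, say $qwab$. Define $\Omega$ by
\[
w=p\ \text{ if } b=0,\qquad w=q\ \text{ if }(a,b)=(0,1),\qquad w=p\oplus q\ \text{ if }(a,b)=(1,1).
\]
The first two conditions concern faces. Where they hold, the $\calc[U]$-function
\[
(p\oplus q\oplus w)-(1-b)q-(1-a)p+(1-a)(1-b)w
\]
equals $p\oplus q\oplus w$ if $a=b=1$, and equals $0$ otherwise. So $\Omega$ is facial.

The $\calb$-marginals of $\frac121_\Omega$ are integral. Because of the facets $pqa$ and $pqb$, any table on $\Omega$ with the same marginals has the form $\frac12+(-1)^{a+b}t(p,q)$. The facet $wab$ forces $t$ to sum to zero on each level set of $p$, of $q$ and of $p\oplus q$. So $t=0$, contrary to Lemma \ref{link}.

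{\bf Case 2.2.} Suppose neither is a face. The link of $R_p\cup a$ contains $pq$ and $wb$, and misses $pb,qb,pw$. By Proposition \ref{path} it also misses $qw$, so $R_q\subseteq R_p$. By symmetry $R_p=R_q$.

Choose $r\in R_p$ and let $\call=\link_{R_p\sm r}(\calc)[U\cup r]$. Then $prw,qrw,pab,qab$ are nonfaces of $\call$, while $rwab,pqra,pqrb$ are faces. Also $pqwa\in\call$, since otherwise $p,q,b$ would induce three isolated vertices in $\link_{wa}(\call)$. Likewise $pqwb\in\call$. Merging $p$ and $q$ turns $\call$ into the complex of Proposition \ref{small}(2), with four states at $z$. This is not normal.
\end{proof}

\section{The Cliques of a Normal Complex}\label{sec:cliques}

In this section $\calc$ is any normal binary complex. A \emph{clique} is a clique of its $1$-skeleton. By Theorem \ref{complete}, every clique $T$ induces a nuclear complex. We speak of the type, the cone vertices and the minimal nonfaces of $T$, meaning those of $\calc[T]$. We show that there are very few ways to attach a vertex to a clique of type II or III.

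\begin{prop}\label{fill}
Let $S\cup o$ be a clique with $o\notin S$, and let $P\subseteq S$ be a minimal nonface. Then there is $p\in P$ such that $(P\sm p)\cup o$ is a face and remains one after adding any single vertex of $S\sm P$. If $S\cup o$ has a Lawrence vertex, then $p$ can be chosen so that $(S\sm p)\cup o$ is a face.
\end{prop}

\begin{proof}
If there is a Lawrence vertex, take it for $p$. Otherwise the only other minimal nonface of $S\cup o$ is disjoint from $P$ and has at least three elements, so any $p\in P$ works.
\end{proof}

Let $T$ be a clique, let $o\notin T$, and let $S$ be the set of neighbors of $o$ in $T$. To \emph{push} $o$ into $p\in S$ is to contract the edge $op$ in $\calc[T\cup o]$. This adds to $\calc[T]$ the faces $F\cup p$ with $F\cup o\in\calc$. Every new face contains $p$ and lies in $S$. The result is complete and normal, hence nuclear. By Proposition \ref{fill}, a push can turn any chosen minimal nonface in $S$ into a face. If $S$ is a nonface and $S\cup o$ has a Lawrence vertex, a push can turn $S$ into a face.

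\begin{defn}
The vertex $o$ is an \emph{attachment} at $T$, with \emph{base} $S$, if $S\ne T$ and $S\notin\calc$.
\end{defn}

\begin{prop}\label{attach3}
If $T$ has type III, then the base of any attachment is $T\sm n$ for some $n\in M\cup N$.
\end{prop}

\begin{proof}
We may assume that $P=Z\cup M$ lies in $S$. Suppose also $N\subseteq S$. Then $S\cup o$ can only have type III, with $o$ a cone vertex. Any $w\in T\sm S$ is a cone vertex of $T$ and is not adjacent to $o$. Taking a link leaves $O_6$ on $o$, $w$, two vertices of $M$ and two of $N$, which is impossible. So $N\not\subseteq S$.

Push $o$ so that $P$ becomes a face, and work in the resulting nuclear complex. Let $N'\subseteq N$ be maximal such that $P\cup N'$ is a face. Then $N'\subseteq S$. For $m\in M$, the link of $(P\sm m)\cup N'$ induces $\partial(N\sm N')\sqcup m$. Hence $N\sm N'$ is a single vertex $n$, and $n\notin S$.

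Suppose $T\sm S$ contains another vertex $w$, necessarily a cone vertex of $T$. Choose $y\in N'$. The link of $(P\sm m)\cup(N'\sm y)$ induces the path $m,y,w,n$, a contradiction.
\end{proof}

\begin{prop}\label{attach2}
Let $T$ have type II and let $S$ be the base of an attachment. After possibly exchanging the sides, $S=(T\sm B)\cup B'$ with $\emptyset\ne B'\subsetneq B$. Moreover, if $O$ is a clique of attachments with base $S$, then the minimal nonfaces of $S\cup O$ are the sets $zab$ with $a\in A\cup O$ and $b\in B'$.
\end{prop}

\begin{proof}
Let $o$ be an attachment with base $S$, and let $zab\subseteq S$ be a minimal nonface. If there were $a'\in A\sm S$ and $b'\in B\sm S$, then a push that makes $zab$ a face would leave the induced path $a',a,b,b'$ in the link of $z$. So we may assume $A\subseteq S$. Fix $a'\in A\sm a$. The minimal nonfaces $zab$ and $za'b$ share two vertices. Hence every clique containing $S$ has type I or II, and has a Lawrence vertex.

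{\bf Case 1.} Suppose there is $n\in B\sm S$. Push $o$ so that $S$ becomes a face. If a cone vertex $w$ of $T$ were missing from $S$, the link of $z$ would induce $J_1^*$, with facets $aa'b,aa'w,bnw$. So $S$ has the stated form.

If $zob$ were a face for some $b\in B'$, then pushing $o$ into $a'$ would leave the induced path $a,a',b,n$ in the link of $z$. So all the listed sets are minimal nonfaces of $S\cup O$, and any further one must meet $O$. In type I, the Lawrence vertices of $S\cup O$ are $z$ and $b$, so a minimal nonface containing $o\in O$ equals $zob$. In type II, the set $A\cup O$ lies in one side, so replacing $o$ by $a$ in a minimal nonface gives a minimal nonface in $S$. In both cases the list is complete.

{\bf Case 2.} Suppose $B\subseteq S$. Then $S\cup o$ has type II, and there is a cone vertex $w$ of $T$ outside $S$. This $w$ is an attachment at $S\cup o$. If $o$ lay in a side, say with $A$, then Case 1 applied to $w$ would make $zaw$ a nonface, which it is not. So $o$ is a cone vertex of $S\cup o$. Choose $b'\in B\sm b$ and push $w$ into $a$. The link of $z$ then induces $J_1^*$, with facets $bb'a,bb'o,aa'o$. So this case does not occur.
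\end{proof}

In the situation of Proposition \ref{attach2}, we call $o$ a \emph{$B$-attachment} with \emph{trace} $B'$.

\begin{prop}\label{twoattach}
Two nonadjacent $B$-attachments $o_1,o_2$ at a clique of type II have the same trace, and this trace is a single vertex.
\end{prop}

\begin{proof}
Let $S_i$ be the bases and $B_i$ the traces. Suppose there are $b_1\in B_1\sm B_2$ and $b_2\in B_2\sm B_1$. Take distinct $a,a'\in A$ and put $U=aa'b_1b_2o_1o_2$. Then $\calb=\link_z(\calc)[U]$ has facets $aa'o_1,aa'o_2,b_1b_2$, while $\calc$ contains $aa'b_1b_2$ and both sets $aa'b_io_i$. So the following eight cells form a facial set $\Omega$ for $\calc[U]$:
\[
\begin{array}{ll}
(a,a')=(0,0), & o_1=b_1,\ o_2=b_2;\\
(a,a')=(0,1), & b_1=b_2,\ o_1=o_2=0;\\
(a,a')=(1,0), & b_1\ne b_2,\ o_1=o_2=0.
\end{array}
\]
The $\calb$-marginals of $\frac121_\Omega$ are integral. They force the four entries in the first line to sum to $1$ on each level set of $b_1$, of $b_2$ and of $b_1\oplus b_2$. So these entries all equal $\frac12$, contrary to Lemma \ref{link}.

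We may therefore assume $B_1\subseteq B_2$. If $\#B_2\ge2$, then $S_2\cup o_2$ has type II with sides $A\cup o_2$ and $B_2$. The vertex $o_1$ is an attachment at this clique whose base misses $o_2$. By Proposition \ref{attach2}, $zao_1$ is a nonface for $a\in A$. This contradicts the list of minimal nonfaces of $S_1\cup o_1$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

In this section $\calc$ is a binary complex without ghosts whose $1$-skeleton $G$ is chordal. We call the maximal cliques of $G$ \emph{bags}, and we use the following standard facts \cite{BP}.

The bags are the nodes of a \emph{junction tree}, in which the bags containing any given vertex form a subtree. The intersections of adjacent bags are the \emph{separators}, and every set that disconnects $G$ contains one. Let $T$ be a bag, let $O$ be a component of $G\sm T$, and let $S$ be the set of neighbors of $O$ in $T$. Then $S\ne T$, and some vertex of $O$ is adjacent to all of $S$. The bags meeting $O$, together with $T$, have a junction tree in which $T$ is a leaf with separator $S$.

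A family of tables $u^T\in\rr^{X_T}$, one for each bag, is \emph{consistent} if adjacent bags give the same marginal on their separator. By gluing along the tree, a consistent family is the family of marginals of a single table. That table can be taken nonnegative, or nonnegative and integral, if the family is.

\begin{defn}
The \emph{junction space} $\calw(\calc)\subseteq\bigoplus_T\rr^{X_T}$ consists of the consistent families with $u^T\in\ker\calc[T]$ for every bag $T$.
\end{defn}

We call a rational subspace $\calw\subseteq\rr^n$ unimodular if it is the kernel of a unimodular matrix. A \emph{rounding} of $u\in\calw$ is an integral $v\in\calw$ with $|u_i-v_i|<1$ for all $i$. If $\calw$ is unimodular, then every $u\in\calw$ is a convex combination of its roundings, by the Hoffman--Kruskal theorem \cite[Ch.~19]{Sch}. Conversely, if every $u$ has a rounding, then $\calw$ is unimodular: round a circuit scaled so that its largest absolute value is $1$. In particular, unimodularity survives both setting coordinates to zero and forgetting coordinates.

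\begin{thm}\label{main}
Let $\calc$ be a simplicial complex without ghosts whose $1$-skeleton is chordal. The following conditions on its binary model are equivalent.
\begin{enumerate}
\item $\calc$ is normal.
\item The junction space $\calw(\calc)$ is unimodular.
\item For every choice of integral $\calc$-marginals, the polytope of nonnegative consistent families with those marginals has integral vertices.
\end{enumerate}
\end{thm}

Condition (2) can be tested in time polynomial in the total size of the bag tables \cite[Ch.~19--21]{Sch}. The substance of the theorem is that (1) implies (2), and the proof comes at the end of the section. When all bags have type I, Lemmas \ref{lift} and \ref{checker} turn a bad circuit into a failure of normality. A bag of type II or III has too few facial sets for this argument. Propositions \ref{struct2} and \ref{struct3} show instead that such a bag forces a structure that lets us round directly.

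\begin{lemma}\label{lift}
Let $\calc$ be normal. For each bag $T$, let $\Omega_T$ be a facial set for $\calc[T]$ that projects onto $X_S$ for every separator $S$ at $T$. Let $u^T$ be a table on $\Omega_T$ with integral $\calc[T]$-marginals, and suppose that the family $(u^T)$ is consistent modulo $1$. Then there is $e\in\calw(\calc)$ such that each $e^T$ is supported on $\Omega_T$ and $e^T\equiv u^T\pmod1$.
\end{lemma}

\begin{proof}
Working outward from a root of the tree, add integral tables on the sets $\Omega_T$ to make the family consistent. The set $\Omega=\{x: x_T\in\Omega_T\text{ for all }T\}$ projects onto each $\Omega_T$. So adding a large integer multiple of the marginals of $1_\Omega$ gives a nonnegative consistent family $p$, with $p^T\equiv u^T$ supported on $\Omega_T$. By normality, some nonnegative integral consistent family $q$ has the same $\calc$-marginals. Each $q^T$ is supported on the facial set $\Omega_T$. Take $e=p-q$.
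\end{proof}

If $z,z'$ are two Lawrence vertices of $T$, then every element of $\ker\calc[T]$ has the form $(-1)^{z+z'}t(y)$, where $y\in X_{T\sm zz'}$.

\begin{lemma}\label{checker}
Let $z,z'$ be two Lawrence vertices of $T$, and let $\Sigma\subseteq X_T$ be defined by a condition on $y$. There is a facial set $\Omega\supseteq\Sigma$ that projects onto $X_S$ for every nonface $S\subsetneq T$, such that every element of $\ker\calc[T]$ supported on $\Omega$ is supported on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\Omega=\Sigma\cup\{z\equiv|y| \pmod 2\}$. This is a condition on the face $T\sm z'$. A nonface $S\subsetneq T$ contains $z$ and $z'$, so it misses a coordinate of $y$, which can be used to adjust the parity. For each $y$ outside $\Sigma$, only one value of $z$ is allowed, and this forces $t(y)=0$.
\end{proof}

\begin{prop}\label{struct2}
Let $\calc$ be normal, and suppose that no face disconnects $G$ and that some bag has type II. Then there are bags $T_1,\dots,T_k$ of type II with the same vertex $z$, the same cone vertices, and sides
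\[
A_1\subsetneq\dots\subsetneq A_k,\qquad B_1\supsetneq\dots\supsetneq B_k,
\]
and there are $a\in A_1$ and $b\in B_k$, such that the following holds. The set $S$ of neighbors of any component $O$ of $G\sm\bigcup T_i$ is $(T_k\sm B_k)\cup b$ or $(T_1\sm A_1)\cup a$. In the first case, every bag $T'$ meeting $O$ contains $S$, and its minimal nonfaces are the sets $zvb$ with $v\in A_k\cup(T'\cap O)$. The second case is symmetric.
\end{prop}

\begin{proof}
Let $T$ be a bag of type II. Each component of $G\sm T$ contains an attachment whose base is the set of neighbors of the component. So we may speak of $A$-components, $B$-components and their traces. By Proposition \ref{twoattach}, either all $B$-components have the same one-vertex trace, or there is only one $B$-component and its trace $B'$ has at least two vertices.

In the second case, let $S$ be the base, and choose a bag $T'\supseteq S$ meeting the component. By Proposition \ref{attach2}, $T'$ has type II with sides $A\cup(T'\sm S)$ and $B'$. The component of $G\sm T'$ containing $T\sm S$ has trace $A$, so it is the only component of its kind at $T'$. Repeating this step in both directions produces $T_1,\dots,T_k$. If there is no component at one end, we choose $a$ or $b$ arbitrarily.

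Now let $O$ be a $B$-component at $T=T_k$, with base $S$ and trace $b$. We argue by induction along the junction tree of $G[T\cup O]$. By Proposition \ref{attach2}, it suffices to show that each bag $T'$ contains $S$. This holds for the bag next to $T$. Otherwise let $S'$ be the separator between $T'$ and its parent, and take $o\in T'\sm S'$. The set $S'$ is a nonface of the parent, so it contains $zvb$ for some $v\in A\cup O$.

If $S'$ meets $A$, then $o$ is an attachment at $T$ with base $S\cap S'$, and Proposition \ref{attach2} gives $S\subseteq S'$. Suppose $S'$ misses $A$, so that $v\in O$. By Proposition \ref{fill}, we can contract an edge at $o$ in $\calc[T\cup vo]$ so that $zvb$ becomes a face. The new faces lie in $S'$, so $\calc[T]$ is unchanged. The vertex $v$ is still an attachment with base $S$, and this contradicts Proposition \ref{attach2}.
\end{proof}

For bags of type III we need some explicit kernel elements. For a cell $x$ and a set $Q$ of vertices, let $x+Q$ be the cell obtained by flipping the coordinates in $Q$. Define
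\[
\mu(P,x)=\sum_{Q\subseteq P}(-1)^{\#Q}\,1_{x+Q}.
\]
The marginal of $\mu(P,x)$ on $U$ is $\mu(P,x_U)$ if $P\subseteq U$, and is zero otherwise. As $P$ ranges over the minimal nonfaces, these tables span the kernel \cite[Proposition 3.6]{BS1}.

\begin{lemma}\label{circuits}
Let $P\ne P'$ be minimal nonfaces of a complex. Then $\mu(P,x)$ and $\mu(P',x)-\mu(P,x)$ are circuits. If $v\in P'\sm P$ and $(P\sm p)\cup v$ is a face for all $p\in P$, then
\[
\mu(P',x)-\mu(P,x)+\mu(P,x+v)
\]
is also a circuit.
\end{lemma}

\begin{proof}
The first claim holds because $\ker\partial P$ is spanned by $\chi$. Put $x_1=x$, and in the last case also $x_2=x+v$. Let $Q_i$ and $Q'$ be the cubes supporting $\mu(P,x_i)$ and $\mu(P',x)$. The proposed circuit vanishes on each $Q_i\cap Q'$. Let $u$ be a kernel element with support inside that of the proposed circuit.

The marginals on the faces $P\sm p$, or $(P\sm p)\cup v$ in the last case, show that $u$ takes opposite values at the ends of every edge of $Q_i$ that misses $Q'$. These edges connect $Q_i\sm Q'$, so $u=\alpha_i\mu(P,x_i)$ there. Then $u-\sum\alpha_i\mu(P,x_i)$ is a kernel element supported on $Q'$, so it equals $\gamma\mu(P',x)$. Since $u$ vanishes on $Q_i\cap Q'$, the scalar $\gamma$ determines each $\alpha_i$.
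\end{proof}

Let $T$ have type III. In each slice of the cone vertices, the elements of $\ker\calc[T]$ are the tables
\begin{equation}\label{potential}
\chi(x_{Z\cup M\cup N})\,\bigl(f(x_N)-g(x_M)\bigr).
\end{equation}
For $n\in N$, the marginal of this table on $T\sm n$ is $\chi(x_{Z\cup M})\,t(y)$, where $y\in X_{N\sm n}$ and
\begin{equation}\label{difference}
t(y)=\chi(y)\bigl(f(y,0)-f(y,1)\bigr).
\end{equation}

\begin{lemma}\label{tie}
Fix a slice, distinct states $y_1,y_2\in X_{N\sm n}$, and a sign $\sigma$. By removing cells from this slice only, one can obtain a facial set $\Omega$ for $\calc[T]$ with the following properties. It projects onto $X_{T\sm n}$. In the given slice, every kernel element on $\Omega$ has $t(y_1)=\sigma t(y_2)$, and some integral one has $t=\pm1$ at $y_1,y_2$ and $t=0$ elsewhere.
\end{lemma}

\begin{proof}
For $c\in\{0,1\}$, let $\Sigma_1=\{(y_1,0),(y_2,c)\}$ and $\Sigma_0=\{(y_1,1),(y_2,1-c)\}$. If $Z\ne\emptyset$, put $M'=M$. If $Z=\emptyset$, let $M'$ be $M$ with one vertex removed. In this case $\#N\ge3$, so there are two further states $y_3,y_4$. We then add to $\Sigma_1$ a point over $y_3$, and to $\Sigma_0$ a point over $y_4$, so that each $\Sigma_i$ contains points of both parities.

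Choose distinct $\xi_0,\xi_1\in X_{M'}$. For $i=0,1$, remove the cells with $x_{M'}=\xi_i$ and $x_N\in\Sigma_i$. If $Z\ne\emptyset$, this is a condition on the face $T\sm Z$. If $Z=\emptyset$, then $\Sigma_i$ is the support of a nonnegative function orthogonal to $\chi$, that is, of a nonnegative $\partial N$-function. Its product with the indicator of $\xi_i$ and of the slice is a $\calc[T]$-function. So $\Omega$ is facial. It projects onto $X_{T\sm n}$ because $\Sigma_i$ has at most one point over each $y$.

A table \eqref{potential} on $\Omega$ has $f$ constant on each $\Sigma_i$. This gives $t(y_1)=\sigma t(y_2)$ for the right choice of $c$. For the integral element, let $g$ be the indicator of $x_{M'}=\xi_1$. Let $f$ be the indicator of $\Sigma_1$, enlarged by the other point over $y_3$ when $Z=\emptyset$.
\end{proof}

\begin{lemma}\label{wires}
Let $\calc$ be normal, with a junction tree that is a path $T_0,\dots,T_j$ whose separators $S_i=T_{i-1}\cap T_i$ are nonfaces. Suppose that $T_0$ has type III, that $T_1,\dots,T_{j-1}$ have type I, and that $T_j$ has type I or III. Using Proposition \ref{attach3}, write $S_1=T_0\sm n$ with $n\in N$, and put $P=Z\cup M$ and $Y=S_1\sm P$. Then every element of $Y$ is a cone vertex of $T_j$.
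\end{lemma}

\begin{proof}
By induction on $j\ge1$, the elements of $Y$ are cone vertices of $T_1,\dots,T_{j-1}$. Suppose that $v\in Y$ is absent from $T_j$ or is not a cone vertex of it. Choose $v\in N$ if possible, and in that case let $\Xi=\{0,v\}$, where a set of vertices stands for the cell with ones on that set. Otherwise pick $y\in N\sm n$, which is then a cone vertex of $T_j$, and let $\Xi=\{0,v,y,vy\}$.

We will choose a facial set and an integral kernel element $\kappa^i$ on it for each $T_i$. These will be consistent modulo $2$, with marginal $\sum_{x\in\Xi}\pm\mu(P,x)$ on $S_1$. Lemma \ref{lift}, applied to the tables $\kappa^i/2$, then gives an element $e\in\calw(\calc)$. Let $\lambda_x$ be the coefficient of $\mu(P,x)$ in the marginal of $e$ on $S_1$. For $x\in\Xi$ we have $\lambda_x\equiv\frac12\pmod1$, but our choices will force $\lambda_0=0$.

\emph{The middle bags.} Take a shortest sequence $P=P_0,\dots,P_k$ of minimal nonfaces such that $P_k\subseteq S_j$ and consecutive terms lie in a common bag $T_i$ with $0<i<j$. One exists because the separators are nonfaces. Each middle bag contains at most two terms, which are consecutive. The separator $S_1$ contains only $P_0$, and $S_j$ contains only $P_k$. Every separator contains some term, because the bags containing a given set form an interval.

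Put $\omega(x)=\sum_h(-1)^h\mu(P_h,x)$. The marginal of $\omega(x)$ on each middle bag is a circuit by Lemma \ref{circuits}, and its marginal on each separator is nonzero. Different $x\in\Xi$ give tables in different slices of $Y$. Let $\kappa^i$ be the marginal of $\sum_{x\in\Xi}\omega(x)$ on $T_i$, and apply Lemma \ref{checker} to its support. Then on every middle bag $e$ must be the marginal of $\sum_{x\in\Xi}\lambda_x\omega(x)$. So if $j>1$, the marginal of $e$ on $S_j$ is $(-1)^k\sum_{x\in\Xi}\lambda_x\mu(P_k,x)$.

\emph{The last bag.} We arrange that
\begin{equation}\label{end}
\lambda_x=-\lambda_{x+v}\qquad\text{for all }x\in\Xi.
\end{equation}

{\bf Case 1.} Suppose $v\notin T_j$, so that $j>1$. Take $o\in T_j\sm S_j$, and take $p\in P_k$ as in Proposition \ref{fill}. Use the facial set $x_o=x_p$ and the table $\kappa^j=0$. A kernel element on this set has zero marginal on $P_k$, and on $P_k\cup y$ if $y$ was chosen. This gives \eqref{end}.

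{\bf Case 2.} Suppose $v\in T_j$ and $T_j$ has type I. Let $P'$ be a minimal nonface of $T_j$ containing $v$. Since $v$ is a cone vertex of $S_j$, we have $P'\not\subseteq S_j$. Let $\kappa^j$ be the sum of the circuits $\mu(P',x)-\mu(P_k,x)+\mu(P_k,x+v)$ over the $x\in\Xi$ with $x_v=0$. If there are two summands, they lie in different slices of $y$. Applying Lemma \ref{checker} to the support of $\kappa^j$ gives \eqref{end}.

{\bf Case 3.} Suppose $v\in T_j$ and $T_j$ has type III. Then $v$ lies in the minimal nonface of $T_j$ other than $P_k$. By Proposition \ref{attach3}, $S_j$ is $T_j$ with one further vertex of that nonface removed. Lemma \ref{tie}, applied in one or two slices with $\sigma=-1$, gives $\kappa^j$ and \eqref{end}.

\emph{The first bag.} If $v\in N$, use Lemma \ref{tie} to impose $\lambda_0=\lambda_v$. Otherwise $v$ is a cone vertex of $T_0$, and we use that lemma in two slices to impose $\lambda_0=\lambda_y$ and $\lambda_v=-\lambda_{vy}$. In both cases \eqref{end} yields $\lambda_0=-\lambda_0$, a contradiction.
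\end{proof}

\begin{prop}\label{struct3}
Let $\calc$ be normal, and suppose that no face disconnects $G$ and that no bag has type II. Let $T$ be a bag of type III and $O$ a component of $G\sm T$. Then the set of neighbors of $O$ is $S=T\sm n$ for some $n\in M\cup N$. If $P$ is the minimal nonface in $S$, then every bag meeting $O$ has all elements of $S\sm P$ as cone vertices.
\end{prop}

\begin{proof}
The first claim is Proposition \ref{attach3}; say $n\in N$. By Lemma \ref{wires}, it suffices to show that every bag meeting $O$ has type I. Otherwise let $T=T_0,\dots,T_j$ be the path to a nearest bag of type III in the junction tree of $G[T\cup O]$, and restrict to the union of this path. By the lemma, the elements of $N\sm n$ are cone vertices of $T_j$. So they lie in $S_j$, outside its minimal nonface. The lemma applied to the reversed path then makes them cone vertices of $T_0$, which is false.
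\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem \ref{main}]
Assume (2). The polytope in (3) is the nonnegative part of an integral translate of $\calw(\calc)$. By rounding, each of its points is a convex combination of integral points of the polytope. So (3) holds. Gluing an integral vertex along the junction tree shows that (3) implies (1).

We prove that (1) implies (2) by induction on $\#V$. For one bag this is Theorem \ref{complete}. If a separator is a face, then the marginals on it vanish, and $\calw(\calc)$ is the direct sum of the junction spaces of two proper induced subcomplexes. So we may assume that there are at least two bags and that no face disconnects $G$. Then every bag has type I, II or III.

{\bf Case 1.} Suppose all bags have type I. Let $u$ be a circuit of $\calw(\calc)$, scaled so that its largest absolute value is $1$. In each bag, apply Lemma \ref{checker} to the set of cells where $u^T$ is not an integer. Then apply Lemma \ref{lift} to $u$ with its integer entries replaced by zeros. We obtain $e\in\calw(\calc)$ with $e\equiv u\pmod 1$, whose support is properly contained in that of $u$. So $e=0$, and $u$ has entries $0,\pm1$.

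{\bf Case 2.} Suppose some bag has type II or III. If there is a bag of type II, let the \emph{core} consist of the bags $T_1,\dots,T_k$ of Proposition \ref{struct2}. Otherwise let it be one bag of type III. Let $O$ be a component of $G$ minus the core, and let $S$ be its set of neighbors. In type III, let $P$ be the minimal nonface in $S$ and put $\calh=\calc[P\cup O]$. In type II, let $P$ be $zb$ or $za$, according to the form of $S$, and let $\calh$ consist of the cliques in $P\cup O$ that do not contain $P$. Put $Y=S\sm P$.

Let $\calw_O$ be the space of consistent families with zero $\calh$-marginals on the sets $T'\sm Y$, where $T'$ runs over the bags meeting $O$. The marginal of $h\in\calw_O$ on $P$ is a multiple $t(h)\chi$ of $\chi$. By Propositions \ref{struct2} and \ref{struct3}, an element of $\calw(\calc)$ amounts to the following data:
\begin{itemize}
\item a consistent family of kernel elements on the core, whose marginal on each $S$ we write as $\chi(x_P)\,t_S(y)$ with $y\in X_Y$;
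\item for each $O$ and each $y\in X_Y$, an element $h_{O,y}\in\calw_O$ with $t(h_{O,y})=t_S(y)$.
\end{itemize}

We claim that $\widehat\calw_O=\{(h,t(h)):h\in\calw_O\}$ is unimodular. In type III, where $S=T\sm n$, the junction space of $\calc[P\cup n\cup O]$ is unimodular by induction. Setting the entries with $x_n=1$ to zero gives $\widehat\calw_O$, up to repeating the last coordinate with signs. In type II, say with $P=zb$, choose $a'\in A_k$. The junction space of $\calc[P\cup a'\cup O]$ is $\{(h_0,h_1)\in\calw_O^2: t(h_0)+t(h_1)=0\}$, and it is unimodular by induction. Requiring $h_1$ to vanish unless all coordinates in $O$ are $0$ gives $\widehat\calw_O$ in the same way.

Next, the core family can be rounded together with all the numbers $t_S(y)$. In type III, replace $f$ and $g$ in \eqref{potential} by $\lfloor f\rfloor$ and $\lfloor g\rfloor$. By \eqref{potential} and \eqref{difference}, each relevant number is a difference of two values of these functions, so it moves by less than $1$.

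In type II, work in one slice of the cone vertices, and write $u^{T_i}=(-1)^zt_i$ with $t_i$ a table on $A_i\cup B_i$. Put $A_0=\{a\}$, $B_0=B_1$, $A_{k+1}=A_k$ and $B_{k+1}=\{b\}$. Let $t_0$ and $t_{k+1}$ be the corresponding marginals of $t_1$ and $t_k$. Their entries include all the $t_S(y)$. The conditions on the core are equivalent to
\[
(t_0)_{B_0}=0,\qquad (t_i)_{A_i\cup B_{i+1}}=(t_{i+1})_{A_i\cup B_{i+1}}\quad(0\le i\le k),\qquad (t_{k+1})_{A_{k+1}}=0,
\]
since these equations imply inductively that each $t_i$ has zero marginals on $A_i$ and on $B_i$. They are the flow conservation equations of a layered network whose arcs are the entries of the $t_i$. So they form a totally unimodular system \cite[Ch.~19]{Sch}, and a rounding exists.

Finally, each $(h_{O,y},t_S(y))$ is a convex combination of its roundings in $\widehat\calw_O$. So one of these roundings has the last coordinate that was chosen in the core. Together they give a rounding in $\calw(\calc)$. Hence $\calw(\calc)$ is unimodular.
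\end{proof}

\begin{ex}
Glue at least two simplices of the same dimension $k\ge3$ along facets in the pattern of a tree, and let $\calc$ be the boundary, a \emph{stacked sphere}. We claim that $\calc$ is normal if and only if the tree is a path.

The bags are the simplices, and their minimal nonfaces are the glued facets. A bag with three glued facets has three isolated vertices as a minor, so it violates Theorem \ref{complete}. For a path, write the glued facets in $T_i$ as $T_i\sm a_i$ and $T_i\sm b_i$. The elements of $\calw(\calc)$ are then
\[
u^{T_i}=(-1)^i\chi(x)\bigl(f_{i-1}(x_{a_i})-f_i(x_{b_i})\bigr),
\]
where the $f_i$ are functions on $\{0,1\}$, the first and last being constant. Taking integer parts gives a rounding, so $\calc$ is normal. With three or more simplices, $\calc$ has an induced $P_4$ and is not unimodular.
\end{ex}

For an arbitrary complex, one can form the junction space using the bags of any chordal supergraph of the $1$-skeleton. Its unimodularity still implies normality, by the same proof. The converse fails, even if the supergraph may be chosen freely.

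\begin{ex}\label{limit}
Replace each edge of a triangle $abc$ by two paths of length two. Graphs of this kind also arise in the study of tree-independence number \cite{DMS}. This graph has no $K_4$ graph minor, so it is normal \cite{Su}. In a chordal supergraph, either $abc$ is a clique or, say, $a$ and $b$ are separated by a clique. That clique contains both common neighbors of $a$ and $b$, and a vertex of a path from $a$ to $b$ through $c$. Either way, some bag $T$ contains three independent vertices of the original graph. The junction space projects onto $\ker\calc[T]$, which is not unimodular.
\end{ex}

\section{Normality of Non-Binary Hierarchical Models}\label{sec:non}

We now return to complete complexes and allow arbitrary $\bfd$. Cone vertices affect neither normality nor unimodularity, so we leave them out. The unimodular models in the first item below are listed explicitly in \cite[Theorem 4.3]{BO}.

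\begin{thm}\label{nonbinary}
Let $\calc$ be a complete simplicial complex without cone vertices. Then $(\calc,\bfd)$ is normal if and only if one of the following holds.
\begin{enumerate}
\item $(\calc,\bfd)$ is unimodular.
\item There is a partition $V=V_1\sqcup V_2\sqcup V_3$ such that the facets are the sets $V\sm V_i$, and the three products $\prod_{v\in V_i}d_v$ are, in some order, $(3,3,k)$ with $k\ge3$, $(3,4,4)$, $(3,4,5)$ or $(3,5,5)$.
\item $V=\{z_1,z_2,w\}\sqcup M$ with $\#M\ge2$, the minimal nonfaces are $z_1z_2w$ and $z_1z_2\cup M$, the vertices $z_1,z_2$ have three states, and all others have two.
\end{enumerate}
The models in (2) and (3) are not unimodular.
\end{thm}

\begin{proof}
The models in (2) are covered by Theorem \ref{triangle}. In (3), the link of $M\sm m$, for $m\in M$, is the triangle model with $\bfd=(3,3,4)$. So these models are not unimodular.

We show that the models in (3) are normal. Let $u$ be a nonnegative table with integral marginals. View it as a family of $3\times3$ matrices $u_{w,x}$ with $x\in X_M$, and put $s_x=u_{0,x}+u_{1,x}$. Let $s^0_x$ be the corresponding sums for an integral table with the same marginals. The facets $z_1z_2\cup(M\sm m)$ say that $s_x=s_x^0+\chi(x)e$ for a single matrix $e$. The facets $V\sm z_i$ prescribe the row and column sums of each $u_{w,x}$, and so $e$ has zero row and column sums.

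Given such an $e$, a nonnegative table amounts to a choice, for each $x$, of a matrix $0\le u_{0,x}\le s_x$ with prescribed row sums $r$, column sums $c$ and total $\nu$. By the max-flow min-cut theorem, one exists if and only if $s_x\ge0$ and
\[
\sum_{(i,j)\in I\times J}s_x(i,j)\ \ge\ \sum_{i\in I}r_i+\sum_{j\in J}c_j-\nu\qquad\text{for all }I,J\subseteq\{0,1,2\}.
\]
It can be taken integral if $s_x$ is integral. Since $e$ is a $3\times3$ matrix with zero row and column sums, its sum over $I\times J$ is zero or, up to sign, a single entry. So the conditions on $e$ are integral bounds on its entries. They have a real solution. The row and column equations are totally unimodular, so they have an integral solution as well. This proves normality.

Conversely, let $(\calc,\bfd)$ be normal. Then the binary model is normal, so $\calc$ is nuclear by Theorem \ref{complete}. If a Lawrence vertex $z$ has $d_z=2$, then $\link_z(\calc)$ is unimodular by Corollary \ref{face}, and (1) holds. So assume that every Lawrence vertex has at least three states, and apply Proposition \ref{types}.

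{\bf Case 1.} Suppose $\calc$ has type II. Merging each side gives a triangle model, so (2) holds by Theorem \ref{triangle}.

{\bf Case 2.} Suppose $\calc$ has type III. If $Z\ne\emptyset$, then taking a link and decreasing $\bfd$ gives the model of Proposition \ref{small}(2). So $Z=\emptyset$ and $\#M,\#N\ge3$. Any set $U$ consisting of two vertices of $M$ and two of $N$ is a face, and the link of $V\sm U$ is a $4$-cycle. By Corollary \ref{face} and Proposition \ref{nonuni}, all vertices are binary, and (1) holds.

{\bf Case 3.} Suppose $\calc$ has two Lawrence vertices $z_1,z_2$. Let $\call=\link_{z_1z_2}(\calc)$, a nuclear complex without cone vertices. Let $W$ be its set of ghosts and $M$ its set of other vertices. If $M=\emptyset$, merging $W$ gives a triangle model, and (1) or (2) holds. So assume $M\ne\emptyset$.

Let $F$ be a facet of $\call$. The set $M\sm F$ is nonempty, because $\call$ has no cone vertices. It is a face of $\call$ by Proposition \ref{facet}. So $U=z_1z_2\cup(M\sm F)$ is a face of $\calc$, and $\link_F(\calc)[U]$ is unimodular by Corollary \ref{face}. After merging $M\sm F$, this link is a triangle model. By Theorem \ref{triangle}, $M\sm F$ is a single binary vertex. As there are no cone vertices, it follows that $\call[M]=\partial M$, that $\#M\ge2$, and that all vertices of $M$ are binary.

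The set $W$ is nonempty, since otherwise $M$ would consist of binary Lawrence vertices. Merge $W$ into one vertex $w$. By Corollary \ref{face}, $\link_{z_2}(\calc)$ is unimodular. It has a minor with minimal nonfaces $z_1w$ and $z_1ab$, so $d_{z_1}=3$ by Proposition \ref{nonuni}. Likewise $d_{z_2}=3$. Finally, Proposition \ref{small}(3) shows that $w$ has only two states. So $W$ is a single binary vertex, and (3) holds.
\end{proof}

Theorem \ref{nonbinary} shows that Theorem \ref{main} can fail for non-binary models, even with a single bag. However, every exception has a vertex with exactly three states. This suggests the following question.

\begin{ques}
Suppose that the $1$-skeleton of $\calc$ is chordal and that $d_v\ne3$ for all $v$. Is $(\calc,\bfd)$ normal if and only if its junction space is unimodular?
\end{ques}

\begin{thebibliography}{10}

\bibitem{BO}
D.~I. Bernstein and C.~O'Neill,
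\emph{Unimodular hierarchical models and their Graver bases},
J. Algebr. Stat. \textbf{8} (2017), 29--43; arXiv:1704.09018.

\bibitem{BS1}
D.~I. Bernstein and S.~Sullivant,
\emph{Unimodular binary hierarchical models},
J. Combin. Theory Ser. B \textbf{123} (2017), 97--125; arXiv:1502.06131.

\bibitem{BS2}
D.~I. Bernstein and S.~Sullivant,
\emph{Normal binary hierarchical models},
Exp. Math. \textbf{26} (2017), 153--164; arXiv:1508.05461.

\bibitem{BP}
J.~R.~S. Blair and B.~Peyton,
\emph{An introduction to chordal graphs and clique trees},
in Graph Theory and Sparse Matrix Computation, Springer, 1993, 1--29.

\bibitem{BHIKS}
W.~Bruns, R.~Hemmecke, B.~Ichim, M.~K\"oppe and C.~S\"oger,
\emph{Challenging computations of Hilbert bases of cones associated with algebraic statistics},
Exp. Math. \textbf{20} (2011), 25--33.

\bibitem{DMS}
C.~Dallard, M.~Milani\v{c} and K.~\v{S}torgel,
\emph{Treewidth versus clique number. III. Tree-independence number of graphs with a forbidden structure},
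J. Combin. Theory Ser. B \textbf{167} (2024), 338--391.

\bibitem{OH}
H.~Ohsugi and T.~Hibi,
\emph{Non-very ample configurations arising from contingency tables},
Ann. Inst. Statist. Math. \textbf{62} (2010), 639--644; arXiv:0904.3681.

\bibitem{RS}
J.~Rauh and S.~Sullivant,
\emph{Lifting Markov bases and higher codimension toric fiber products},
J. Symbolic Comput. \textbf{74} (2016), 276--307.

\bibitem{Sch}
A.~Schrijver,
\emph{Theory of Linear and Integer Programming},
Wiley, 1986.

\bibitem{Su}
S.~Sullivant,
\emph{Normal binary graph models},
Ann. Inst. Statist. Math. \textbf{62} (2010), 717--726; arXiv:0906.1784.

\end{thebibliography}

\end{document}
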